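\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{example}[subsection]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LH}{\mathbb{H}_*}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{On finite generation of rational loop homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simply connected closed manifold. A basic question in
string topology is to decide when the Chas--Sullivan algebra
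$\LH(LM)$ is finitely generated. Over $\mathbb{F}_p$, Jones and
McCleary showed that this holds for all elliptic manifolds. In this
paper we answer the question over $\Q$, where ellipticity turns out
not to be sufficient. We introduce a rational homotopy invariant
$\nu(M)$, defined without reference to the loop product, and prove
that $\LH(LM;\Q)$ is finitely generated if and only if $M$ is
rationally elliptic and $\nu(M)=0$. If $M$ is formal, this happens
exactly when $H^*(M;\Q)$ is the tensor product of an exterior algebra
and an evenly graded complete intersection.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $M$ be a simply connected closed manifold of dimension $m\ge2$,
with free loop space $LM$ and based loop space $\Omega M$. Chas and
Sullivan \cite{CS} defined a graded commutative product on
$\LH(LM)=H_{*+m}(LM)$, together with a ring homomorphism
$I:\LH(LM)\to H_*(\Omega M)$, the intersection morphism. The finite
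generation problem asks for which $M$ the algebra $\LH(LM)$ is
finitely generated. For spheres and complex projective spaces it is,
by the computations of Cohen, Jones and Yan \cite{CJY}.

In positive characteristic there are general results. Shamir
\cite{Sh} found a class of spaces whose mod $p$ cochains have
Noetherian Hochschild cohomology, and Jones and McCleary obtained the
following.

\vspace{.3cm}
\textbf{Theorem} (Jones--McCleary \cite{JM}) \emph{If
$H_*(\Omega M;\mathbb{F}_p)$ has polynomial growth, then the algebra
$\LH(LM;\mathbb{F}_p)$ is finitely generated.}
\vspace{.3cm}

Over $\Q$, F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTV} proved that
the image of $I$ is central, and that $I$ is surjective only when $M$
is rationally a product of odd spheres. Berest, Ramadoss and Zhang
\cite{BRZ} studied the product when $M$ is rationally elliptic, that
is, when $\pi_*(M)\otimes\Q$ is finite dimensional. For all other $M$,
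Vigu\'e-Poirrier \cite{Vi} conjectured that the Betti numbers of $LM$
grow exponentially, which excludes finite generation; see \cite{Cl}
for recent work on this growth. For elliptic $M$ the Betti numbers
grow polynomially and give no obstruction. To our knowledge, the
manifolds with finitely generated rational loop homology have not been
determined. We determine them here.

Let $(\Lambda V,d)$ be the minimal Sullivan model of $M$. It has a
finite dimensional quasi-isomorphic quotient $A$ whose top degree is
spanned by a fundamental cocycle $\omega$. The cohomology of $LM$ is
that of a complex $A\otimes\Lambda\bar V$, where $\bar V^n=V^{n+1}$
(\cite{VS}), and all elements of $\omega\,\Lambda\bar V$ are cocycles.

\vspace{.3cm}
\textbf{Theorem A} \emph{For a simply connected closed manifold $M$,
the following are equivalent.
\begin{enumerate}
\item The algebra $\LH(LM;\Q)$ is finitely generated.
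\item $H_*(\Omega M;\Q)$ is a finite module over a finitely generated
graded subalgebra of the image of $I$.
\item $M$ is rationally elliptic, and for each nonzero homogeneous
$v\in V^{\od}\otimes\C$ there is $k\ge1$ with
$[\omega\,\bar v^k]\neq0$ in $H^*(LM;\C)$.
\end{enumerate}}

\vspace{.3cm}
The second half of (3) is the vanishing of an invariant $\nu(M)$. Its
necessity is the main point of the theorem; ellipticity is then
deduced from it, without any result on exponential growth. For formal
manifolds the criterion becomes a classification.

\vspace{.3cm}
\textbf{Theorem B} \emph{Let $M$ be a formal simply connected closed
manifold. Then $\LH(LM;\Q)$ is finitely generated if and only if
\[
H^*(M;\Q)\cong\Lambda(u_1,\dots,u_s)\otimes
\Q[x_1,\dots,x_e]/(f_1,\dots,f_e),
\]
where the $u_i$ have odd degrees, the $x_i$ have even degrees and
$f_1,\dots,f_e$ is a regular sequence. For a simply connected compact
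K\"ahler manifold, the condition is that $H^*(M;\Q)$ be an evenly
graded complete intersection.}
\vspace{.3cm}

In particular the theorem of Jones and McCleary has no rational
analogue. For instance, there is an $11$-manifold whose loop homology
is finitely generated modulo every prime but not over $\Q$. For
non-formal manifolds, two simpler conditions suggest themselves in
place of (3): that the model be pure, or that all odd rational
homotopy classes be Gottlieb elements. We show by examples that
neither is necessary.

Section 2 sets up the algebraic models. Section 3 collects the known
results that we use. In Section 4 we define $\nu(M)$ and show that
finite generation forces it to vanish; the tool is the top exterior
product of the odd homotopy classes of $\Omega M$, taken one Postnikov
stage at a time. Section 5 contains the proofs of Theorems A and B and
the examples.

\section{\textbf{Hochschild cohomology of Sullivan algebras}}

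Coefficients are rational unless stated otherwise. We write
$\Lambda W$ for the free graded commutative algebra on $W$, and CDGA
for commutative differential graded algebra. Upper and lower degrees
are related by $W^i=W_{-i}$, and centers are taken in the graded
sense. Our general reference is \cite{FHT}.

Let $B=(\Lambda V,d)$ be the minimal model of $M$, and let
$\omega\in B^m$ represent the fundamental class. Choose a complement
$K^{m-1}$ of the cocycles in $B^{m-1}$, and a complement $K^m$ of
$\Q\omega$ in $B^m$ which contains the coboundaries. Since $B^1=0$,
the space $K^{m-1}\oplus K^m\oplus B^{>m}$ is an acyclic differential
ideal. The quotient $A$ is a finite dimensional CDGA with
\begin{equation}\label{A}
A^0=\Q,\qquad A^1=0,\qquad A^m=\Q\omega,\qquad
\omega A^+=0,\qquad [\omega]\ne0 .
\end{equation}
Let $\epsilon:A\to\Q$ be its augmentation.

Let $\g=\pi_*(\Omega M)\otimes\Q$ be the homotopy Lie algebra. Then
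$\g_n$ is dual to $\bar V^n$, and $H_*(\Omega M)$ is the enveloping
algebra $U\g$. For $1\le n\le\infty$ put
\[
B_n=\Lambda V^{\le n+1}\subset B,\qquad
\g(n)=\g/\g_{>n},\qquad U_n=U\g(n).
\]
The index $n=\infty$ will be omitted. Since $\g(n)$ is the homotopy
Lie algebra of $B_n$, we have
$HH^*(B_n;\Q)=\Ext_{B_n}(\Q,\Q)=U_n$. The maps $\epsilon:A\to\Q$ and
$\Q\to A$, $1\mapsto\omega$, induce
\[
I_n:HH^*(B_n;A)\longrightarrow U_n,\qquad
J_n:U_n\longrightarrow HH^*(B_n;A).
\]
The map $I_n$ is multiplicative. As $\omega a=\epsilon(a)\omega$ for
$a\in A$, the definition of the cup product gives
\begin{equation}\label{proj}
J_n(u)\cdot a=J_n(u\cdot I_n(a)),\qquad
u\in U_n,\ a\in HH^*(B_n;A).
\end{equation}

\begin{theorem}[\cite{CJ}, \cite{FTV}, \cite{FTV2}]\label{loop}
\emph{The graded algebra $\LH(LM)$ is isomorphic to
$HH^*(B;B)\cong HH^*(B;A)$, and $I_\infty$ corresponds to the
intersection morphism $I$. The image of $I$ lies in the center of
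$U=U\g$.}
\end{theorem}

Let $s$ be the derivation of degree $-1$ of
$B_n\otimes\Lambda\bar V^{\le n}$ with $sv=\bar v$ and $s\bar v=0$,
and set $d\bar v=-s(dv)$. This defines a semifree $B_n$-module
$\Omega_n$. For $n=\infty$ it is a model $\Omega$ of $LM$ (\cite{VS}),
and so is $A\otimes_B\Omega=A\otimes\Lambda\bar V$.

\begin{definition}
\emph{Let
\[
\PP_n=\Hom_{B_n}(\Omega_n,A)=(A\otimes\Lambda\g(n),D).
\]
The word length in $\g(n)$ is called the weight. An element is
bihomogeneous if it is homogeneous in both degree and weight.}
\end{definition}

The product of $\PP_n$ is dual to the $B_n$-linear coproduct of
$\Omega_n$ for which the $\bar v$ are primitive. Hence $\PP_n$ is a
CDGA. Let $v$ run through a homogeneous basis of $V^{\le n+1}$, and
let $\xi_v$ be the dual basis of $\g(n)$. Then
\begin{equation}\label{D}
D|_A=d,\qquad
D\xi_v=\sum_{v'}\pm\frac{\partial(dv')}{\partial v}\,\xi_{v'},
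\end{equation}
with signs depending only on the degrees. So $D$ preserves the weight,
and by minimality its image lies in $A^+\PP_n$. Restriction gives
surjections of CDGAs $\PP\to\PP_n$.

\begin{proposition}\label{HKR}
\emph{There are linear isomorphisms
\[
h:H(\PP_n)\longrightarrow HH^*(B_n;A),\qquad
h:\Lambda\g(n)\longrightarrow U_n,
\]
compatible with restriction in $n$. The second one is the
Poincar\'e--Birkhoff--Witt symmetrization. For a cocycle $z\in\PP_n$
and $u\in\Lambda\g(n)$ one has
\[
I_nh[z]=h(\epsilon z),\qquad J_nh(u)=h[\omega u].
\]}
\end{proposition}

\begin{proof}
The Hochschild--Kostant--Rosenberg map
\[
b_0[b_1|\cdots|b_p]\longmapsto\frac1{p!}\,b_0\,sb_1\cdots sb_p
\]
is a $B_n$-linear quasi-isomorphism from the normalized Hochschild
chain complex of $B_n$ to $\Omega_n$ (\cite{BV}). Both modules are
semifree. Applying $\Hom_{B_n}(-,N)$ therefore gives a
quasi-isomorphism, natural in $N$ and in $n$. Take $N=A$ and $N=\Q$.
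For $N=\Q$ the formula shows that $\xi_1\cdots\xi_p$ is sent to the
symmetrized cup product of $\xi_1,\dots,\xi_p$.
\end{proof}

We shall not assume that the first isomorphism is multiplicative.

\section{\textbf{Enveloping algebras and elliptic spaces}}

The first result that we need is the Duflo isomorphism for Lie
superalgebras, due to Kontsevich. For a positively graded Lie algebra
the adjoint operators are strictly triangular. All their supertraces
vanish, so the Duflo correction factor is $1$, and the statement takes
the following form.

\begin{theorem}[\cite{Ko}, Section 8.3]\label{Duflo}
\emph{Let $\mathfrak h$ be a finite dimensional positively graded Lie
algebra over $\Q$. Symmetrization restricts to an isomorphism of
algebras from $(\Lambda\mathfrak h)^{\mathfrak h}$ onto the center of
$U\mathfrak h$.}
\end{theorem}

The mapping theorem of F\'elix and Halperin (\cite{FHT}, Theorem 29.5)
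says that a surjection $\Lambda V\to\Lambda W$ of simply connected
minimal Sullivan algebras gives
$\operatorname{cat}\Lambda W\le\operatorname{cat}\Lambda V$. It has
the following standard consequence.

\begin{lemma}\label{ell}
\emph{If $\g_{\ev}$ is finite dimensional, then $M$ is rationally
elliptic.}
\end{lemma}

\begin{proof}
For large $r$, the quotient $\Lambda V^{>r}$ of $B$ is evenly graded,
so its differential is zero. Its category, and hence its cup length,
is finite. Therefore $V^{>r}=0$.
\end{proof}

The next two theorems are used only for Theorem B. The \emph{linear
part} of an element of $\Lambda^+V$ is its image in
$\Lambda^+V/\Lambda^{\ge2}V=V$.

\begin{theorem}[\cite{Ha}]\label{F0}
\emph{Let $\Lambda W$ be a simply connected minimal Sullivan algebra.
If $W$ and $H(\Lambda W)$ are finite dimensional and
$H^{\od}(\Lambda W)=0$, then $H(\Lambda W)$ is the quotient of an
evenly graded polynomial algebra by a regular sequence.}
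\end{theorem}

\begin{theorem}[\cite{HS}, Section 3]\label{formal}
\emph{If $M$ is formal, then taking linear parts gives an injection
$H^+(M)/(H^+(M))^2\to V$.}
\end{theorem}

Recall also that the model is \emph{pure} if the generators can be
chosen so that $dV^{\ev}=0$ and $dV^{\od}\subset\Lambda V^{\ev}$. A
linear form on $V^n$ is a \emph{Gottlieb element} if it extends to a
derivation of $B$ of degree $-n$ which commutes with $d$ in the graded
sense.

\section{\textbf{The invariant $\nu$ and the ideal of based loops}}

For even $k\le n$, consider the algebra map $\PP_n\to\Sym(\g_k)$ which
kills $A^+$ and all $\g_j$ with $j\ne k$. Let $R_k(\PP_n)$ be the image
of the cocycles. It is a graded subalgebra of $\Sym(\g_k)$, and we
regard its elements as polynomial functions on $V^{k+1}\otimes\C$.
Clearly $R_k(\PP)\subset R_k(\PP_n)$.

\begin{definition}
\emph{Let $\mathcal N_k(\PP_n)\subset V^{k+1}\otimes\C$ be the cone of
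common zeros of the homogeneous elements of positive weight in
$R_k(\PP_n)$. Set
\[
\nu(M)=\sum_{k\ \ev}\dim\mathcal N_k(\PP)\ \in\
\mathbb{N}\cup\{\infty\}.
\]}
\end{definition}

\begin{lemma}\label{PD}
\emph{A vector $v\in V^{k+1}\otimes\C$ lies in $\mathcal N_k(\PP)$ if
and only if $[\omega\bar v^p]=0$ in $H^*(LM;\C)$ for all $p\ge1$.}
\end{lemma}

\begin{proof}
Let $\int:A\to\Q$ be the coefficient of $\omega$. By Poincar\'e
duality, the pairing $\int ab$ defines a quasi-isomorphism of
$A$-modules from $A$ to a shift of its dual. Applying
$\Hom_B(\Omega,-)$, we see that $H(\PP)$ and
$H(A\otimes\Lambda\bar V)$ are in perfect duality, weight by weight. A
cocycle $z$ of weight $p$ pairs with $\omega\bar v^p$ to give
$\pm p!\,z(v)$, where $z(v)$ is the value at $v$ of the image of $z$
in $\Sym(\g_k)$. The lemma follows.
\end{proof}

For finite $n$, let $S_n=\Sym(\g(n)_{\ev})$. This is a polynomial ring
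in $c_n=\dim\g(n)_{\ev}$ variables of weight one. For $z\in\PP_{n'}$
with $n'\ge n$, let $\bar z\in S_n$ be obtained by killing $A^+$,
$\g_{\od}$ and $\g_{>n}$. Coboundaries have $\bar z=0$.

\begin{lemma}\label{hsop}
\emph{Let $n\le n'\le\infty$ with $n$ finite. Suppose that
$\mathcal N_k(\PP_{n'})=0$ for all even $k\le n$. Then there are
bihomogeneous cocycles $z_1,\dots,z_{c_n}\in\PP_{n'}$, of even degrees
and positive weights, such that $\bar z_1,\dots,\bar z_{c_n}$ is a
system of parameters of $S_n$.}
\end{lemma}

\begin{proof}
Fix $k$. Choose finitely many homogeneous elements of positive weight
in $R_k(\PP_{n'})$ whose only common zero is $0$. Raise them to powers
of the same weight and take $\dim\g_k$ general linear combinations.
This gives a system of parameters of $\Sym(\g_k)$ in $R_k(\PP_{n'})$.
Lift it to bihomogeneous cocycles. For each of them the degree is $k$
times the weight.

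Take all these cocycles together, and suppose that
$v=\sum v_k\neq0$ is a common zero of their images in $S_n$, where
$v_k\in V^{k+1}\otimes\C$. Let $k$ be maximal with $v_k\ne0$. A
monomial in $\g_{\le k}$ whose degree is $k$ times its weight involves
only $\g_k$. So $\bar z(v)=\bar z(v_k)$ for the cocycles $z$ chosen
for $k$. These values are not all zero, a contradiction.
\end{proof}

The next theorem is the key step. It shows that such cocycles force
many classes of based loops to survive in the free loop space. Top
exterior products were used to produce nonzero classes by
Vigu\'e-Poirrier and Sullivan \cite{VS}; compare also the nonvanishing
theorems of Avramov and Iyengar \cite{AI}.

\begin{theorem}\label{key}
\emph{Let $n$ be finite, and suppose that $\mathcal N_k(\PP_n)=0$ for
all even $k\le n$. Then $\ker J_n$ contains no nonzero left ideal of
$U_n$.}
\end{theorem}

\begin{proof}
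Let
\[
N=\{u\in\Lambda\g(n):\ \omega u\in D\PP_n\}.
\]
This subspace is graded by weight, and $\ker J_n=h(N)$ by Proposition
\ref{HKR}. We first show that $N$ contains no nonzero ideal of
$\Lambda\g(n)$.

Let $\Theta$ be the product of the elements of a homogeneous basis of
$\g(n)_{\od}$. Every nonzero ideal of
$\Lambda\g(n)=\Lambda\g(n)_{\od}\otimes S_n$ contains an element
$\Theta p$ with $0\ne p\in S_n$. Choose $z_1,\dots,z_c\in\PP_n$ by
Lemma \ref{hsop}, where $c=c_n$. After replacing them by high powers,
we may assume that $p\notin(\bar z_1,\dots,\bar z_c)$.

Let $b_1,\dots,b_r\in S_n$ be bihomogeneous elements which give a
basis of $S_n/(\bar z)$. This ring is an Artinian complete
intersection, graded by weight. So its part of top weight is one
dimensional and lies in every nonzero ideal. Let $b_r$ span that part.
Then
\begin{equation}\label{socle}
pp'\equiv b_r\pmod{(\bar z)}\qquad\text{for some }p'\in S_n .
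\end{equation}

Put $C=A\otimes\Lambda\g(n)_{\od}$, so that $\PP_n=C\otimes S_n$. The
augmentation ideal $\mathfrak n$ of $C$ is nilpotent. Consider the map
of free $C$-modules
\[
C[t_1,\dots,t_c]^{\oplus r}\longrightarrow\PP_n,\qquad
(F_j)\longmapsto\sum_jF_j(z_1,\dots,z_c)\,b_j .
\]
It is bijective modulo $\mathfrak n$, because $S_n$ is free over
$\Q[\bar z]$ with basis $b_1,\dots,b_r$. Hence it is bijective. It
follows that the CDGA
\[
\mathcal Q=\PP_n/(z_1,\dots,z_c)
\]
is a free $C$-module with basis $b_1,\dots,b_r$. It is graded by
weight, and its part of top weight is the free $A$-module on
$\Theta b_r$.

Since $D$ preserves the weight, $D(\Theta b_r)=a\,\Theta b_r$ in
$\mathcal Q$ for some $a\in A$. Comparing degrees gives $a\in A^1=0$.
So the part of top weight is a direct summand of the complex
$\mathcal Q$, isomorphic to a shift of $(A,d)$. By (\ref{A}),
$\omega\Theta b_r$ is not a coboundary in $\mathcal Q$. Now
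$\omega\Theta\mathfrak n=0$, so
$\omega\Theta\bar z_i=\omega\Theta z_i$. Therefore (\ref{socle}) shows
that $\omega\Theta pp'=\omega\Theta b_r$ in $\mathcal Q$. Thus
$\Theta pp'\notin N$, as required.

Finally, suppose that $U_nq\subset h(N)$ with $q\ne0$. Let $q_0$ be
the nonzero component of highest weight of $h^{-1}(q)$. If
$u\in\Lambda\g(n)$ is homogeneous in weight, then
\[
h^{-1}(h(u)q)=uq_0+\text{terms of lower weight}
\]
by the Poincar\'e--Birkhoff--Witt theorem. As $N$ is graded by weight,
$uq_0\in N$. So $N$ contains the ideal generated by $q_0$, which is
impossible.
\end{proof}

\begin{theorem}\label{nu}
\emph{If $\LH(LM)$ is finitely generated, then $\nu(M)=0$.}
\end{theorem}

\begin{proof}
The algebra $H=HH^*(B;A)$ is graded commutative and finitely
generated, hence Noetherian. Let $Z=I(H)$. By (\ref{proj}) the image
of $J$ is an ideal of $H$. Let $J(u_1),\dots,J(u_r)$ generate it.
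Using (\ref{proj}) again, we get
\begin{equation}\label{gen}
U=u_1Z+\dots+u_rZ+\ker J .
\end{equation}

We prove that $\mathcal N_n(\PP)=0$ by induction on the even integer
$n$. By the induction hypothesis, $\mathcal N_k(\PP_n)=0$ for all even
$k<n$. The elements of $\g_n$ are cocycles of $\PP_n$ by (\ref{D}),
since $V^{n+1}$ does not occur in the differential of $B_n$. So
$\mathcal N_n(\PP_n)=0$ as well, and Theorem \ref{key} applies.

Let $Z_n$ be the image of $Z$ in $U_n$, and fix $\xi\in\g_n$. The
algebra $Z_n$ is Noetherian, and it is central by Theorem \ref{loop}.
The element $\xi$ is central in $U_n$ for degree reasons. Both $Z_n$
and $\xi$ lie in the image of $I_n$. So by (\ref{proj}),
\[
T=U_n/\ker J_n
\]
is a right module over the central subalgebra $Z_n[\xi]$. By
(\ref{gen}), the images of $u_1,\dots,u_r$ generate $T$ over $Z_n$.

We claim that the $Z_n$-linear map
\[
Z_n[\xi]\longrightarrow T^{\oplus r},\qquad
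q\longmapsto(u_1q,\dots,u_rq)
\]
is injective. Indeed, an element $q$ of its kernel is central and
kills the generators of $T$. So $Tq=0$, that is,
$U_nq\subset\ker J_n$. Theorem \ref{key} gives $q=0$.

Hence $Z_n[\xi]$ is a Noetherian $Z_n$-module, and there is an
equation
\[
\xi^l=e_1\xi^{l-1}+\dots+e_l,\qquad e_j\in Z_n\text{ of degree }jn .
\]
All the factors are central. By Theorem \ref{Duflo}, the same equation
holds in $\Lambda\g(n)$ with $h^{-1}(e_j)$ in place of $e_j$. By
Proposition \ref{HKR}, $h^{-1}(e_j)$ is the image of a cocycle of
$\PP$. Its projection to $\Sym(\g_n)$ is therefore an element of
$R_n(\PP)$ of weight $j>0$. It follows that the linear function $\xi$
vanishes on $\mathcal N_n(\PP)$. Since $\xi\in\g_n$ was arbitrary,
$\mathcal N_n(\PP)=0$.
\end{proof}

\section{\textbf{The finite generation problem}}

By Lemma \ref{PD}, the following statement is Theorem A.

\begin{theorem}\label{main}
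\emph{The following are equivalent.
\begin{enumerate}
\item $\LH(LM)$ is finitely generated.
\item $H_*(\Omega M)$ is a finite module over a finitely generated
graded subalgebra of the image of $I$.
\item $M$ is rationally elliptic and $\nu(M)=0$.
\end{enumerate}}
\end{theorem}

\begin{proof}
Write $H=HH^*(B;A)$, with its lower grading.

$(1)\Rightarrow(3)$: We have $\nu(M)=0$ by Theorem \ref{nu}. For each
finite $n$, Lemma \ref{hsop} gives $c_n$ homogeneous cocycles of $\PP$
whose images in $S_n$ are algebraically independent. The monomials in
these cocycles are linearly independent in $H(\PP)$. So
$\dim H_{\le t}$ is at least a positive multiple of $t^{c_n}$ for
large $t$. Since $H$ is finitely generated, $\dim H_{\le t}$ is
bounded by a polynomial in $t$. Hence the numbers $c_n$ are bounded,
and $M$ is elliptic by Lemma \ref{ell}.

$(3)\Rightarrow(2)$: Choose $n$ with $\g=\g(n)$, and take
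$z_1,\dots,z_c\in\PP$ as in Lemma \ref{hsop}. Since $\g_{\od}$
generates a nilpotent ideal, $\Lambda\g$ is a finite module over
$\Q[\epsilon z_1,\dots,\epsilon z_c]$. The element
$Ih[z_i]=h(\epsilon z_i)$ has symbol $\epsilon z_i$ for the
Poincar\'e--Birkhoff--Witt filtration. So $U$ is a finite module over
the algebra generated by the $Ih[z_i]$.

$(2)\Rightarrow(1)$: This is the usual filtration argument; compare
\cite{Sh}. Choose a finitely generated graded subalgebra $H'\subset H$
such that $U$ is finite over $I(H')$. The differential ideals
$A^{\ge i}$ form a finite filtration of $A$, whose quotients are
finite sums of shifts of $\Q$. The resulting long exact sequences for
$HH^*(B;-)$ are $H'$-linear. As $H'$ is Noetherian, descending
induction on $i$ shows that $HH^*(B;A^{\ge i})$ is a finite
$H'$-module. In particular $H$ is one.
\end{proof}

\begin{corollary}\label{Wh}
\emph{If $\LH(LM)$ is finitely generated, then all Whitehead products
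of elements of $\pi_{\od}(M)\otimes\Q$ vanish.}
\end{corollary}

\begin{proof}
Keep the cocycles $z_i$ from the proof of $(3)\Rightarrow(2)$. Since
$h(\epsilon z_i)$ is central, $\epsilon z_i$ is $\g$-invariant. For
$\xi\in\g_{\ev}$, the derivation $\operatorname{ad}\xi$ preserves the
ideal generated by $\g_{\od}$. The induced derivation of
$\Sym(\g_{\ev})$ kills the system of parameters $\bar z$. In
characteristic zero it must then be zero. So
$[\g_{\ev},\g_{\ev}]=0$.
\end{proof}

\begin{example}
Let $M^{11}$ be the pullback of the unit tangent bundle of $S^6$ along
a map $S^3\times S^3\to S^6$ of degree one. By the Serre spectral
sequence, $H_*(\Omega M;\mathbb F_p)$ has polynomial growth for every
$p$. So $\LH(LM;\mathbb F_p)$ is finitely generated by \cite{JM}. The
minimal model is $\Lambda(u_1,u_2,w)$ with $|u_i|=3$ and $dw=u_1u_2$.
By Corollary \ref{Wh}, $\LH(LM;\Q)$ is not finitely generated.
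\end{example}

Theorem B will follow from a splitting result which holds without
formality. The passage from a derivation to a product decomposition is
the classical one; see \cite{Op}.

\begin{theorem}\label{split}
\emph{If $\LH(LM)$ is finitely generated, then
\[
B\cong(\Lambda(u_1,\dots,u_s),0)\otimes B',
\]
where the $u_i$ have odd degrees and $B'$ is a minimal Sullivan
algebra in which every cocycle of odd degree has linear part zero.}
\end{theorem}

\begin{proof}
Since $V$ is finite dimensional, there is a decomposition of this
shape, with $B'$ minimal, for which $s$ is as large as possible.
Suppose that $u\in B'$ is a cocycle of odd degree $k+1$ with linear
part $v\ne0$. As $\nu(M)=0$, there is a cocycle $z\in\PP$ of some
weight $p\ge1$ and degree $pk$ with $z(v)\neq0$.

View $z$ as a $B$-linear chain map $B\otimes\Lambda^p\bar V\to A$. The
element $su\in\Omega$ is an even cocycle of weight one. So
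$\eta\mapsto z((su)^{p-1}\eta)$ is a $B$-linear chain map
$B\otimes\bar V\to A$. It sends $su$ to the nonzero scalar
$p!\,z(v)$. Since $B\otimes\bar V$ is semifree, this map lifts along
the surjective quasi-isomorphism $B\to A$. Compose the lift with
$s:B\to B\otimes\bar V$ and rescale. We obtain an odd derivation of
$B$ which anticommutes with $d$ and sends $u$ to $1$. Composing with
the inclusion of $B'$ and the projection to $B'$, we get a derivation
$\vartheta$ of $B'$ with the same properties.

Now $u\vartheta$ is a derivation of degree zero which commutes with
$d$. As $u^2=0$, the map $\operatorname{id}-u\vartheta$ is a CDGA
endomorphism of $B'$. It kills $u$ and is the identity modulo $u$, so
it gives a section of $B'\to B'/(u)$. The resulting map
$\Lambda u\otimes B'/(u)\to B'$ is bijective on indecomposables, hence
is an isomorphism. This contradicts the choice of the decomposition.
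\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\LH(LM)$ is finitely generated, and take $B'$ as in
Theorem \ref{split}. An indecomposable class of $H(B')$ is also
indecomposable in $H(B)$. By Theorem \ref{formal} its linear part is
nonzero, so its degree is even. Hence $H^{\od}(B')=0$. Since $M$ is
elliptic, Theorem \ref{F0} applies to $B'$, and $H^*(M)$ has the
stated form.

Conversely, suppose that $H^*(M)$ has this form, and choose the
presentation to be minimal. Then the minimal model is
$\Lambda(u,x,y)$ with $du_i=dx_i=0$ and $dy_i=f_i$. It is elliptic,
and by (\ref{D}) all elements of $\g_{\ev}$ are cocycles of $\PP$. So
$\nu(M)=0$, and Theorem \ref{main} applies.

A compact K\"ahler manifold is formal \cite{DGMS}. If it is simply
connected and its cohomology has the stated form, then $H^2(M)$ lies
in the second tensor factor. The top class is a product of classes of
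degree two, so $s=0$.
\end{proof}

\begin{corollary}
\emph{Suppose that $\pi_{\ev}(M)\otimes\Q=0$. Then $\LH(LM)$ is
finitely generated if and only if $M$ has the rational homotopy type
of a product of odd spheres.}
\end{corollary}

\begin{proof}
In Theorem \ref{split}, a generator of lowest degree of $B'$ would be
an odd cocycle. So $B'=\Q$. The converse is contained in Theorem B.
\end{proof}

Let $M$ be elliptic. If its model is pure, then every class of odd
degree in $\pi_*(M)\otimes\Q$ is a Gottlieb element. This says that
$\g_k\subset R_k(\PP)$ for all even $k$, and it implies $\nu(M)=0$. We
finish by showing that neither implication can be reversed.

Let $Y^9$ be the sphere bundle of $L\oplus L$ over $(S^2)^3$, where
$c_1(L)=x_1+x_2+x_3$ is the sum of the three generators. Put
$x_4=-(x_1+x_2+x_3)$. The minimal model of $Y$ is
\[
B_Y=\Lambda(x_1,x_2,x_3,q_1,\dots,q_4),\qquad dq_i=x_i^2 .
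\]
The ring $R=\Q[x_1,x_2,x_3]/(x_1^2,\dots,x_4^2)$ embeds in $H^*(Y)$.
All cubic forms vanish in $R$, while $x_1x_2\ne0$. Since $H^3(Y)=0$,
we have $H^6(Y)=0$. So if $\beta\in B_Y^9$ is a fundamental cocycle,
then the cocycles $\partial\beta/\partial q_i$ are exact. Elements of
the second factor of $B_Y\otimes B_Y$ will carry a prime.

Given an odd cocycle $\alpha\in B_Y$, consider
\[
B(\alpha)=B_Y\otimes B_Y\otimes\Lambda w,\qquad dw=\alpha\beta' .
\]
This is the model of a simply connected closed manifold $M(\alpha)$.
Indeed, nonzero multiples of $[\alpha]$ and $[\beta]$ are pulled back
from odd spheres. Take the smash product of the two maps, and pull
back the unit tangent bundle of the target to $Y\times Y$.

\begin{example}
In $B(\beta)$, the derivations $\partial/\partial q_i$ and
$\partial/\partial q_i'$ send $dw$ to coboundaries. So they can be
defined on $w$ so as to anticommute with $d$. The derivation
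$\partial/\partial w$ also anticommutes with $d$. Thus all odd classes
are Gottlieb elements, and $M(\beta)$ has finitely generated loop
homology. But the model is not pure. The differential of any
indecomposable element of degree $17$ represents a nonzero class of
$\Lambda V^{\le3}=B_Y\otimes B_Y$, whereas all polynomials of degree
$18$ in $V^{\ev}=V^2$ are exact there.
\end{example}

\begin{example}
Every quartic form lies in $(x_1^2,x_2^2,x_3^2)$. So there are
quadratic forms $a_1,\dots,a_4$ with $a_4=x_1x_2$ such that
$\alpha=\sum a_iq_i$ is a cocycle. In $B(\alpha)$ we have
$\partial(dw)/\partial q_4=x_1x_2\beta'$, which is not exact. Hence
the class dual to $q_4$ is not a Gottlieb element.

Nevertheless $\nu(M(\alpha))=0$. The classes dual to $w$ and to the
$q_i'$ are Gottlieb elements, as in the last example. Write
$\chi_i=\xi_{q_i}$ and $\theta_j=\xi_{x_j}$. It suffices to show that
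$\chi_i^2\in R_2(\PP)$ for $1\le i\le4$. Let $\kappa=\beta'\xi_w$. This
is an odd cocycle, so $\kappa^2=0$. By (\ref{D}),
\[
D\chi_i=\pm\kappa a_i,\qquad D(\kappa q_i)=-\kappa x_i^2,\qquad
D(\kappa\theta_j)=\pm2\kappa(x_j\chi_j-x_4\chi_4).
\]
It follows that $\kappa F\in D(\kappa\PP)$ for every $F$ in the ideal
\[
\mathfrak a=(x_1^2,\dots,x_4^2,\ x_j\chi_j-x_4\chi_4\ \ (1\le j\le3))
\subset\Q[x,\chi].
\]
Modulo $\mathfrak a$ we have $\chi_ix_ix_j=\chi_jx_j^2=0$ for all
$i,j$. Moreover, the three squares $x_j^2$ with $j\neq i$ span the
quadratic forms modulo $x_i$. Hence $\chi_ia_i\in\mathfrak a$. So
$D(\chi_i^2)=\pm2\kappa\chi_ia_i$ lies in $D(\kappa\PP)$, and there is
a cocycle congruent to $\chi_i^2$ modulo $\kappa$. By Theorem
\ref{main}, $M(\alpha)$ has finitely generated loop homology. Thus one
cannot require $k=1$ in Theorem A(3).
\end{example}

\end{document}
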